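\documentclass{amsart}
\usepackage{amssymb,amsmath,bm}

\renewcommand{\baselinestretch}{1.1}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\be}{\bm e}
\newcommand{\bg}{\bm g}
\newcommand{\br}{\bm r}
\newcommand{\bs}{\bm s}
\newcommand{\bt}{\bm t}
\newcommand{\bu}{\bm u}
\newcommand{\bv}{\bm v}
\newcommand{\bx}{\bm x}

\begin{document}

\title[The $107$ primitively universal quaternary forms]
{A short proof of the classification of primitively universal quaternary quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive definite integral quadratic form is called {\it primitively universal} when every positive integer is its value at an integer vector with coprime coordinates. Ju, Kim, Kim, Kim, and Oh showed that the quaternary forms with this property fall into exactly $107$ classes. They also found the integers having no primitive representation by each of the $45$ other universal quaternary forms for which such integers are finite in number. We give a short proof of both results that needs no machine computation. Its main tool is a local-global principle for primitive vectors with a prescribed last coordinate.
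\end{abstract}

\maketitle

\section{Introduction}

Consider a positive definite quadratic form
$$
f(x_1,\dots,x_k)=\sum_{i,j=1}^k f_{ij}x_ix_j
$$
whose matrix $(f_{ij})$ is symmetric and integral. One calls $f$ {\it universal} if its values on $\z^k$ include every positive integer, and {\it primitively universal} if the vectors with $\gcd(x_1,\dots,x_k)=1$ already suffice. If these vectors miss only finitely many positive integers, then $f$ is {\it primitively almost universal}.

By the work of Conway and Schneeberger and of Bhargava \cite{b}, the universal quaternary forms make up $204$ equivalence classes. Their primitive representations were studied by Budarina \cite{bu}, and in the diagonal case by Earnest, Kim, and Meyer \cite{ekm}. Earnest and Gunawardana \cite{eg} showed by a local analysis that $152$ of the $204$ classes are primitively almost universal and that the other $52$ are not. The global problem was solved by Ju, Kim, Kim, Kim, and Oh \cite{j}: of the $152$ classes, exactly $107$ are primitively universal, and the set of integers that each of the other $45$ fails to represent primitively is as shown in Table \ref{forms}.

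The proof in \cite{j}, which is the only one known to us, takes $37$ forms from the earlier papers and reduces $18$ to other forms by a Watson transformation. For each of the last $97$, the integers up to $10^5$ are checked by direct computation. Larger integers are represented on a sublattice $N\perp N^{\perp}$, where $N$ is a ternary ``core'', and primitivity is secured by congruence arguments adapted to the form. These arguments are written out in representative cases.

In this article, we prove the whole result again, for all $152$ forms. We keep the ternary core $N$, but we use all of its cosets and not only those meeting $N^{\perp}$. For $144$ of the forms, the primitive vectors in each coset obey a local-global principle (Lemma \ref{lg}). In the coset next to $N$, every vector is primitive and the principle applies to every integer larger than $14$. This removes the computation, and what remains is a congruence at one prime, or at two primes for one of the cores. The other eight forms share a core of class number two. For them we remove the common factors of a representation by reflections and by passing to neighbors.

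Apart from the general theory of quadratic forms, we use three published facts: the list of $204$ universal forms \cite{b}, its reduction to the $152$ candidates in Table \ref{forms} \cite{eg}, and the class numbers of nine small ternary lattices, stated in Section \ref{sec-core}. The proof in \cite{j} also starts from these two lists and from known ternary class numbers. We use no lemma of \cite{j} and no previously known case of primitive universality.

Several of the ideas have earlier sources. Our cores are Bhargava's nine ternary escalators, and the use of a ternary sublattice of class number one follows \cite{b} and \cite{j}. Lemma \ref{lg} adapts the classical argument of \cite[102:5]{om} to a coset; for genera of cosets, see Chan and Oh \cite{co}. Lemma \ref{glue} is the usual gluing argument with discriminant groups (cf.\ \cite{n}), and neighbors are due to Kneser \cite{kn}. Playing an isometry of infinite order against a finite set of representations, as in Lemma \ref{refl}, is a device used by Oh \cite{oh}. Passages between the two ternary classes of discriminant $7$ like those in Lemma \ref{transfer} occur in \cite{ka} and \cite{j}, and Kelley \cite{ke} studied square factors in that genus by means of an elliptic curve.

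We use the language of lattices, as in \cite{om}. All $\z$-lattices are positive definite and integral, with bilinear form $B$, and we call $Q(\bv)=B(\bv,\bv)$ the {\it norm} of $\bv$. The discriminant, the dual, and the completion at $p$ of a $\z$-lattice $L$ are written $dL$, $L^{\#}$, and $L_p$. A diagonal lattice is written $\langle a_1,\dots,a_k\rangle$. A vector of $L_p$ is {\it primitive} if it is not in $pL_p$, and a vector of $L$ is primitive if it is primitive in every $L_p$. As in \cite{j}, $Q(L^*)$ is the set of norms of primitive vectors of $L$, and $E(L^*)$ is its complement in the set of positive integers. The letters $p$, $q$, and $\ell$ denote primes.

\section{Reflections preserving primitivity away from a prime}

Let $L$ be a $\z$-lattice. The reflection in a nonzero vector $\br$ is
$$
\tau_{\br}(\bv)=\bv-\frac{2B(\bv,\br)}{Q(\br)}\,\br .
$$
Let $X_p(n)$ be the finite set of vectors of $L$ of norm $n$ that are primitive in $L_\ell$ for every $\ell\ne p$. If $n\in E(L^*)$, then $X_p(n)\subset pL$. The following lemma will be needed only for the eight forms of Theorem \ref{thm7}.

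\begin{lem}\label{refl}
Let $n\in E(L^*)$, and let $\br,\br'\in L$ have norms dividing $2p$.
\begin{itemize}
\item[(i)] The reflection $\tau_{\br}$ permutes $X_p(n)$.
\item[(ii)] If $4B(\br,\br')^2$ is not divisible by $Q(\br)Q(\br')$, then $X_p(n)$ is orthogonal to both $\br$ and $\br'$.
\end{itemize}
\end{lem}

\begin{proof}
Since $2/Q(\br)\in p^{-1}\z$, the reflection maps $pL$ into $L$ and is an automorphism of $L_\ell$ for $\ell\ne p$. This gives (i).

In (ii), the vectors $\br$ and $\br'$ span a plane, which $\tau_{\br}\tau_{\br'}$ rotates through twice the angle $\theta$ between them. The rational number
$$
2+2\cos 2\theta=\frac{4B(\br,\br')^2}{Q(\br)Q(\br')}
$$
is not an algebraic integer, so the rotation has infinite order. Hence every vector that is not orthogonal to the plane has an infinite orbit. By (i), no such vector lies in $X_p(n)$.
\end{proof}

\section{Ternary core lattices and their cosets}\label{sec-core}

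From now on, $L=\z\be_1+\dots+\z\be_4$ is one of the $152$ universal lattices in Table \ref{forms}. Its {\it core} is $N=\z\be_1+\z\be_2+\z\be_3$, and in coordinates
$$
Q(x,y,z,w)=Q_N(x,y,z)+2(ay+bz)w+cw^2 .
$$
The nine cores are distinguished by their discriminants $D=dN$. If $D\ne7$, then $N$ has class number one (see \cite{b}). If $D=7$, then the genus of $N$ consists of the classes of $N$ and $\langle1,1,7\rangle$ (see \cite{ka}).

Put $U=\q N$, and write $\be_4=\bs+\bu$ with $\bs\in U$ and $\bu\perp U$. Then $\bs\in N^{\#}$. We set
$$
\delta=Q(\bu)=dL/D .
$$
Every vector has the form $\bv=\bt+w\bu$ with $\bt\in U$, and
$$
Q(\bv)=Q(\bt)+\delta w^2 .
$$
We call $\bt$ the {\it projection} of $\bv$ and the last coordinate $w$ its {\it height}, and similarly over $\q_p$. The vectors of $L$ of a given height form a coset of $N$. If $\bs\in N_p$, and in particular if $p\nmid D$, then $L_p=N_p\perp\z_p\bu$.

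We say that an integer $w$ is {\it admissible for $n$ at $p$} if $L_p$ has a primitive vector of height $w$ and norm $n$. Primitivity is automatic here when $p\nmid w$ or $p^2\nmid n$. Finally, let $q=3,7,5$ for $D=3,7,10$, respectively, let $q=2$ for the other cores, and put
$$
\cC=-D(\q_q^{\times})^2 .
$$

\begin{lem}\label{local}
{\rm (i)} An element of $\z_q$ is represented by $N_q$ if and only if it is not in $\cC$.

{\rm (ii)} Let $p\ne q$ and $(D,p)\ne(10,2)$. Then every $w$ is admissible for every $n$ at $p$. If $p\nmid D$, then the vector can be chosen so that its projection is primitive in $N_p$.
\end{lem}

\begin{proof}
We begin with (ii). The lattice $N_p$ contains a hyperbolic plane $H\simeq\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. This is clear if $p\nmid 2D$. If $p=3$ and $D\in\{6,9\}$, take $\langle1,2\rangle$. If $p=2$ and $D\in\{3,7\}$, take $\left(\begin{smallmatrix}2&1\\1&4\end{smallmatrix}\right)$, which for $D=3$ is spanned by $\be_1+\be_2$ and $\be_1+\be_3$.

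Write $L_p=H\perp K$ and choose $\bv\in K$ of height $w$. If $p=2$, then $K\cap N_2$ contains a vector of odd norm, so we may arrange that $Q(\bv)\equiv n\Mod 2$. As $H$ primitively represents all of $2\z_p$, we can add to $\bv$ a primitive vector of $H$ of norm $n-Q(\bv)$. This proves (ii).

If $q$ is odd, then $N_q$ is $\langle1,1,3\rangle$, $\langle1,2,14\rangle$, or $\langle1,2,5\rangle$. Its unimodular part is anisotropic and represents all units, and (i) follows. If $q=2$, then $U$ is isotropic at every odd prime. By Hilbert reciprocity $U_2$ is anisotropic, so it represents no element of $\cC$. Every nonzero element of $\z_2$ is a square in $\z_2$ times one of $1,2,3,5,6,7,10,14$, and $N$ itself represents the seven of these that are not in $\cC$.
\end{proof}

We extend isometries of $U$ and of $U_p$ by letting them fix $\bu$, so that they preserve heights. Call a lattice $L'$ on $\q L$ a {\it companion} of $L$ if for every $p$ there is a $\sigma_p\in O(U_p)$ with $L'_p=\sigma_pL_p$. Its core $N'=L'\cap U$ satisfies $N'_p=\sigma_pN_p$, and hence lies in the genus of $N$.

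\begin{lem}\label{glue}
If the core of a companion $L'$ is isometric to $N$, then $L'=\sigma L$ for some $\sigma\in O(U)$.
\end{lem}

\begin{proof}
We may assume that $N'=N$. Then the $\sigma_p\in O(N_p)$ together induce an automorphism $\phi$ of $N^{\#}/N$ that preserves $B$ modulo $\z$. We claim that $\phi$ is induced by some $\sigma\in O(N)$.

If $D\ne4,8$, then $N^{\#}/N$ is cyclic and $\phi$ is multiplication by some $k$ with $k^2\equiv1\Mod D$, so $\phi=\pm1$. If $D=4$, then $\phi$ fixes or interchanges $\be_2/2$ and $\be_3/2$, the two classes of norm $1/2$. If $D=8$, then $\pm\be_3/4$ are the only classes of norm $1/4$, and $\be_2/2$ is the only nonzero class orthogonal to them, so $\phi=\pm1$. This proves the claim.

Now $\sigma_p\bs\equiv\sigma\bs$ modulo $N_p$, and hence $L'_p=N_p+\z_p(\sigma\bs+\bu)=\sigma L_p$ for every $p$.
\end{proof}

\begin{lem}\label{lg}
Suppose that $n>\delta w^2$ and that $w$ is admissible for $n$ at $q$, and also at $2$ if $D=10$. Then some companion $L'$ has a primitive vector of height $w$ and norm $n$ whose projection is primitive in $N'_p$ for all $p\nmid qD$. In particular, if $D\ne7$, then $n\in Q(L^*)$.
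\end{lem}

\begin{proof}
By Lemma \ref{local}(ii), every $L_p$ has a primitive vector $\bt_p+w\bu$ of norm $n$, with $\bt_p$ primitive in $N_p$ if $p\nmid qD$. Since $Q(\bt_p)=n-\delta w^2>0$, the Hasse--Minkowski theorem gives a vector $\bt\in U$ of this norm.

For almost all $p$, we have $p\nmid D$ and $\bt$ is a primitive vector of $N_p$; put $\sigma_p=1$ for these. For each other $p$, Witt's theorem gives $\sigma_p\in O(U_p)$ with $\sigma_p\bt_p=\bt$. The lattice $L'$ with $L'_p=\sigma_pL_p$ and the vector $\bt+w\bu$ are as required. If $D\ne7$, then $L'\simeq L$ by Lemma \ref{glue}.
\end{proof}

When $D=7$, the next two lemmas make up for the second class in the genus.

\begin{lem}\label{transfer}
Let $D=7$ and $p\in\{2,3\}$. After an isometry in $O(U)$ is applied to it, any companion $L'$ satisfies $pL'\subset L$ and $L'_\ell=L_\ell$ for all $\ell\ne p$.
\end{lem}

\begin{proof}
By Lemma \ref{glue}, we may assume that $N'\simeq\langle1,1,7\rangle$. The vectors
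$$
\begin{array}{ll}
(2,0,0),\ (0,0,1),\ (0,4,-1)&\quad\text{if $p=2$},\\
(1,1,1),\ (1,-2,1),\ (7,1,-2)&\quad\text{if $p=3$}
\end{array}
$$
span a sublattice $\langle p^2,p^2,7p^2\rangle$ of index $p^3$ in $N$. So we may assume that this sublattice is $pN'$. Define $L''$ by $L''_p=L_p$ and $L''_\ell=L'_\ell$ for $\ell\ne p$. This is a companion with core $N$, and it contains $pL'$ because $L'_p=N'_p\perp\z_p\bu$. By Lemma \ref{glue}, an element of $O(U)$ carries $L''$ to $L$.
\end{proof}

\begin{lem}\label{neighbor}
Let $D=7$. If $L$ has a vector of norm $n$ outside $\q\bu$, then it has one that is primitive in $L_p$ for all $p\nmid42$.
\end{lem}

\begin{proof}
We recall Kneser's neighbors \cite{kn} for a prime $p\nmid42$. Each of the $p+1$ isotropic lines of $N/pN$ is spanned by a vector $\br$ with $p^2\mid Q(\br)$, and determines the neighbor
$$
M=\z\,\frac{\br}{p}+(M\cap N),\qquad M\cap N=\{\bx\in N: B(\bx,\br)\equiv0\Mod p\}.
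$$
These $p+1$ distinct lattices lie in the genus of $N$ and agree with $N$ away from $p$. Being neighbors is a symmetric relation.

Let $N'\simeq\langle1,1,7\rangle$ be a lattice on $U$. Suppose that $\alpha$ neighbors of $N$ are isometric to $N'$, and that $\beta$ neighbors of $N'$ are isometric to $N$. Count in two ways the $\sigma\in O(U)$ for which $N$ and $\sigma N'$ are neighbors. Since $|O(N')|=16$ and $|O(N)|=8$, we get $16\alpha=8\beta\le8(p+1)$. Hence at least $(p+1)/2\ge3$ neighbors of $N$ are isometric to $N$.

Now let $\bv\in L$ have norm $n$ and projection $p^k\bt$, where $k\ge1$ and $\bt$ is primitive in $N_p$. At most two isotropic lines are orthogonal to $\bt$ modulo $p$. So some neighbor $M\simeq N$ has $\bt\notin M_p$ and $p\bt\in M_p$. Replacing $L_p$ by $M_p\perp\z_p\bu$ gives a companion with core $M$ that contains $\bv$. Carry it to $L$ by Lemma \ref{glue}. This lowers $k$ by one and leaves the corresponding exponents at the other primes unchanged. After finitely many steps, the projection is primitive in $N_p$ for all $p\nmid42$.
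\end{proof}

\section{Primitive representations by the $152$ quaternary forms}

We treat first the seven cores for which only the prime $q$ matters, then the core $\langle1,2,5\rangle$, and last the core of class number two. We often use the following case of Hensel's lemma: if $\alpha\in p\z_p$ and $\beta\in\z_p^{\times}$, then $\alpha z^2+\beta z$ takes every value in $\z_p$. In particular, for odd $w$ the values of $z(z+w)$ on $\z_2$ form the set $2\z_2$.

\begin{thm}\label{thm-main}
Let $D\ne7,10$. Then
$$
E(L^*)=\begin{cases}
\{4\}&\text{if $D\in\{1,9\}$ and $c\ge6$},\\
\{8\}&\text{if $D\in\{2,6\}$ and $c\ge9$},\\
\{24\}&\text{if $L=\langle1,2,4,10\rangle$},\\
\emptyset&\text{otherwise}.
\end{cases}
$$
\end{thm}

\begin{proof}
By Lemma \ref{lg}, we have $n\in Q(L^*)$ as soon as some height $w$ with $\delta w^2<n$ is admissible at $q$. Here $q$ is $2$ or $3$.

\smallskip
{\it Case 1: $q^2\nmid n$.} Since $L$ is universal, it has a vector $\bv$ of norm $n$. If $\bv\notin\q\bu$, then its height will do. Otherwise $\bv=k\bv_0$ with $\bv_0\in\q\bu$ primitive and $q\nmid k$, and we may assume that $k>1$. There is a $j$ with $0<j<k$ such that $k^2-j^2$ is not a square in $\q_q$. Indeed, $k^2-4\equiv5\Mod8$ if $q=2$, and one of $k^2-1$ and $k^2-4$ is exactly divisible by $3$ if $q=3$. So for some $i\in\{0,j\}$, the number $(k^2-i^2)Q(\bv_0)$ is not in $\cC$, and it is the norm of some $\bt\in N_q$. The vector $\bt+i\bv_0$ has norm $n$, and its height will do.

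\smallskip
{\it Case 2: $D=3$ and $9\mid n$.} Here $n>\delta$, and height $1$ is admissible. Indeed, if $b=1$, then $3z^2+2z$ takes every value in $\z_3$. If $b=0$, then $n-c\equiv3,4,5\Mod9$, so $n-c\notin\cC$.

\smallskip
{\it Case 3: $q=2$ and $4\mid n$.} If $D\in\{2,6,8\}$ and $n\equiv4\Mod8$, then height $0$ is admissible. For $D=2,6$, this holds because $n-3$ is the square of a $2$-adic unit $x$. For $D=8$, choose even $x,y$ with $x^2+2y^2\equiv n-4\Mod{32}$ and solve for a unit $z$. So we assume that $8\mid n$ when $D\in\{2,6,8\}$. We set $\langle1,2,4,10\rangle$ aside and show that height $1$ is admissible for all the other lattices.

Suppose that $(a,b)=(0,0)$, or $D=9$, or $(D,a,b)=(6,0,1)$. Then $L_2=N_2\perp\z_2\bu$, and we need $n-\delta\notin\cC$. This follows from the residues below, where those of $n-\delta$ are read from Table \ref{forms}.
$$
\begin{array}{c|l|l}
D& n-\delta&\text{elements of }\cC\cap\z_2\\ \hline
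1,4,9&\not\equiv0,3\Mod4&\equiv0,3\Mod4\\
2,8&\not\equiv0,6\Mod8&\equiv0,6\Mod8\\
6&\not\equiv0,2\Mod8&\equiv0,2\Mod8
\end{array}
$$
In every other case, the variables in $Q(x,y,z,1)$ are separated, and one of them contributes $2y(y+1)$, $2z(z+1)$, $2z(2z+1)$, or $4z(z+1)$. The values of these polynomials on $\z_2$ form the sets $4\z_2$, $4\z_2$, $2\z_2$, and $8\z_2$. So it is enough to solve the following congruence in the other variables.
$$
\begin{array}{l|l|l}
(D,a,b)&\text{congruence}&\text{solvable}\\ \hline
(2,0,1)&x^2+y^2+c\equiv0\Mod4&\text{if }c\not\equiv1\Mod4\\
(4,0,1)&x^2+2y^2+c\equiv0\Mod4&\text{always}\\
(4,1,1),(8,1,0),(8,1,2)&x^2+c\equiv0\Mod4&\text{if }c\equiv0,3\Mod4\\
(6,1,0)&x^2+3z^2+c\equiv0\Mod4&\text{if }c\not\equiv2\Mod4\\
(6,1,1)&x^2+3z^2+2z+c\equiv0\Mod4&\text{if }c\not\equiv1\Mod4\\
(8,0,1),(8,1,1)&x^2+c\equiv0\Mod2&\text{always}\\
(8,0,2)&x^2+2y^2+c\equiv0\Mod8&\text{if }c\not\equiv1,3\Mod8
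\end{array}
$$
Every $c$ in Table \ref{forms} meets the stated condition. Hence height $1$ is admissible.

This leaves only $n\le\delta$. Then either $n=4$ and $D\in\{1,4,9\}$, or $n=8$ and $D\in\{2,6,8\}$. If $D=4$ or $8$, use the primitive vector $\be_2+\be_3$ or $2\be_1+\be_3$, respectively. For the other four cores, $n\le\delta$ holds exactly for the values of $c$ in the statement, and the inequality is then strict. So every vector of norm $n$ lies in $N$, where by inspection it lies in $2N$. Thus $n\in E(L^*)$.

Finally, let $L=\langle1,2,4,10\rangle$ and $8\mid n$. If $16\mid n$, then $n-10\equiv6\Mod{16}$ is not in $\cC$, and height $1$ will do. If $n\equiv8$ or $24\Mod{32}$, take $(x,y,w)=(2,0,0)$ or $(2,2,2)$, respectively, and solve for a $2$-adic unit $z$. We have $10w^2<n$ unless $n=24$. As $N$ does not represent $14$, every vector of norm $24$ lies in $N$, and $x^2+2y^2+4z^2=24$ forces $x,y,z$ to be even.
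\end{proof}

\begin{thm}\label{thm10}
Let $D=10$. Then $E(L^*)$ consists of
\begin{itemize}
\item[] $4$, if $c\ge5$ or $(a,b,c)=(1,0,2)$;
\item[] $12$, if $(a,b,c)=(0,0,2)$ or $(1,0,10)$;
\item[] $25$, if $(a,b,c)=(1,0,10)$, $(1,1,7)$, or $(1,2,10)$;
\item[] $68$, if $(a,b,c)=(0,0,8)$.
\end{itemize}
\end{thm}

\begin{proof}
Here $N=\langle1,2,5\rangle$, $\bs=\frac a2\be_2+\frac b5\be_3$, and $\delta<10$. We first find admissible heights at $5$ and at $2$.

At $5$, height $0$ is admissible if $5\nmid n$. Let $5\nmid w$. If $b\ne0$, then $w$ is admissible, since $5z^2+2bwz$ takes every value in $\z_5$. If $b=0$, then $w$ is admissible if and only if $n-\delta w^2\notin\cC$. In this case $\delta$ is a $5$-adic unit by Table \ref{forms}, so $w$ can fail only when $n\equiv\delta w^2\not\equiv0\Mod5$.

At $2$, height $0$ is admissible if $n\not\equiv4\Mod8$. Indeed, one can solve for a unit $x$ if $n\not\equiv2,4\Mod8$, and for a unit $y$ with $x=z\in\{0,2\}$ if $n\equiv2\Mod8$. On the other hand, reduction modulo $8$ shows that
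\begin{equation}\label{four}
\bt\in N\ \text{ and }\ Q(\bt)\equiv4\Mod8\quad\Longrightarrow\quad\bt\in2N .
\end{equation}
Doubling the vectors of odd norm, we see that $N_2$ represents all of $\z_2$. As $2\bu\in L_2$, height $2$ is admissible if $4\nmid n$. Now let $w$ be odd. If $a=0$, then $\bu\in L_2$ and $w$ is admissible. If $a=1$, then
$$
Q(x,y,z,w)=x^2+2y(y+w)+5\left(z+\tfrac{bw}5\right)^2+\left(c-\tfrac{b^2}5\right)w^2,
$$
so $w$ is admissible if and only if $n\not\equiv c-b^2+3\Mod4$. When $a=1$, Table \ref{forms} has $c-b^2\not\equiv1\Mod4$. Hence every odd height is admissible at $2$ if $4\mid n$.

\smallskip
{\it Case 1: $n\not\equiv4\Mod8$.} Apply Lemma \ref{lg} with $w=0$ if $5\nmid n$, with $w=1$ if $40\mid n$, and with $w=2$ otherwise. This leaves only the integers $n\le4\delta<40$ with $5\mid n$ and $4\nmid n$. All of them except $25$ are squarefree, and so are primitively represented because $L$ is universal.

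Let $n=25\le4\delta$. If $a=0$, then $w=1$ will do. If $a=1$, then $L$ is one of the three lattices listed for $25$. They have $c-b^2\equiv2\Mod4$ and $4\delta>25$, so every vector of norm $25$ has height $0$. Since $x^2+2y^2+5z^2=25$ forces $5$ to divide $x,y,z$, we get $25\in E(L^*)$.

\smallskip
{\it Case 2: $n\equiv4\Mod8$.} We have $n\le\delta$ exactly when $n=4$ and $c\ge5$. Then $\delta>4$, and $4\in E(L^*)$ by \eqref{four}. Let $n>\delta$. Lemma \ref{lg} applies with $w=1$ unless $b=0$ and $n-\delta\in\cC$. In that event $n\equiv\delta\not\equiv9\delta\Mod5$, so it applies with $w=3$ if $n>9\delta$. For $b=0$, the pairs with $\delta<n\le9\delta$, $n\equiv4\Mod8$, and $n\equiv\delta\Mod5$ are as follows.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccc|cc|cccc}
\delta&6&7&7&8&\frac{19}2&9&\frac{11}2&\frac32&\frac{19}2&2&8\\
n&36&12&52&28&52&44&28&4&12&12&68\\ \hline
(n-\delta)/5\bmod 5&1&1&4&4&1&2&2&3&3&2&2
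\end{array}
$$
In the first five columns, $n-\delta\notin\cC$. In the next two, $n$ is the norm of $(1,1,1,2)$ and of $(1,-1,1,2)$, respectively. In the last four, $n-\delta\in\cC$ and $n<9\delta$, so by \eqref{four} a primitive vector of norm $n$ must have height $\pm2$. For $\delta=\frac32,\frac{19}2$, this is impossible because $n<4\delta$. For $\delta=2,8$, it is impossible by \eqref{four}, because $L=N\perp\z\bu$ and $n-4\delta\equiv4\Mod8$. These four columns give the remaining exceptions in the statement.
\end{proof}

\begin{thm}\label{thm7}
If $D=7$, then $L$ is primitively universal.
\end{thm}

\begin{proof}
Suppose that $n\in E(L^*)$. Note that $\delta<7$ and $\delta\notin7\z_7$. The vector $\bg=2\be_3-\be_2$ has norm $14$ and is orthogonal to $\be_1$ and $\be_2$. For $\bv=(x,y,z,w)$, we have
$$
B(\bv,\be_1)=x,\qquad B(\bv,\be_2)=2y+z+aw,\qquad B(\bv,\bg)=7z+(2b-a)w .
$$

\smallskip
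{\it Case 1: $4\nmid n$ and $9\nmid n$.} We first find a vector of norm $n$ outside $\q\bu$. Let $\bv_0$ generate $L\cap\q\bu$. Its norm is $6$ if $(a,b)=(0,0)$ and is $7\,dL$ otherwise. As $L$ is universal, there is nothing to prove unless $n=k^2Q(\bv_0)$ for some integer $k$. In that event $dL\ne24,40,45$, and we take $k\bv_1$, where $\bv_1\notin\q\bu$ is the vector of norm $Q(\bv_0)$ in Table \ref{vectors}. Since every vector of norm $n$ is primitive in $L_2$ and $L_3$, Lemma \ref{neighbor} shows that $X_7(n)$ is not empty.

Table \ref{vectors} also gives vectors $\br_1,\br_2$ of height $1$ and of norm $7$ or $14$ such that
$$
7\nmid B(\br_1,\be_1),\qquad 7\nmid B(\br_2,\be_2),\qquad B(\br_1,\bg)\ne0 .
$$
By Lemma \ref{refl}(ii), $X_7(n)$ is orthogonal to $\be_1$, $\be_2$, and $\br_1$. By Lemma \ref{refl}(i), it is also orthogonal to $\tau_{\bg}(\br_1)$, and hence to $\bg$. But $\be_1,\be_2,\bg,\br_1$ span $\q L$, a contradiction.

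\smallskip
{\it Case 2: $n=p^2m$ with $p\in\{2,3\}$.} Put $w=0$ if $7\nmid m$ or $m=7$, and $w=1$ otherwise. Then $m>\delta w^2$, and $w$ is admissible for $m$ at $7$. This follows from Lemma \ref{local}(i) if $w=0$ or $(a,b)=(0,0)$. In the remaining case,
$$
Q(\be_4+k\bg)=14k^2+2(2b-a)k+c
$$
takes every value in $\z_7$. By Lemmas \ref{lg} and \ref{transfer}, there is a companion $L'$ with $pL'\subset L$ and $L'_\ell=L_\ell$ for $\ell\ne p$, and there is a primitive vector $\bv=\bt+w\bu\in L'$ of norm $m$ with $\bt$ primitive in $N'_\ell$ for all $\ell\ne7$. Thus $p\bv\in X_p(n)$. As $X_p(n)\subset pL$, we also have $\bv\in L$.

Let $p=2$. By Lemma \ref{refl}(ii), $X_2(n)$ is orthogonal to $\be_2$ and $\be_3$. So $\bt=x\be_1$ for a nonzero integer $x$. The vector $\br=2\be_1-\be_3$ has norm $8$, so $\tau_{\br}$ preserves $L_\ell$ for all odd $\ell$. Hence $\tau_{\br}(2\bv)=2\bv-x\br$ lies in $X_2(n)$. It is not orthogonal to $\be_3$, a contradiction.

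Let $p=3$. By Lemma \ref{refl}(ii), $X_3(n)$ is orthogonal to $\be_1$ and $\be_1+\be_2$. So $\bt=\lambda\bg$ with $\lambda\in\q$, and $m-\delta w^2=14\lambda^2$. This is impossible if $7\nmid m$ or $m=7$. Therefore $w=1$, $7\mid m$, and $m\ge14$. Since $m-\delta\notin7\z_7$, we have $\ord_7\lambda\le-1$. For $\ell\ne3,7$, the primitivity of $\bt$ in $N_\ell$ gives $\ord_\ell\lambda\le0$. As $\bt$ is primitive in the unimodular lattice $N'_3$, there is a $\bt'\in N'_3$ with $B(\bt,\bt')=1$. Then $\lambda B(\bg,3\bt')=3$ and $3\bt'\in N_3$, so $\ord_3\lambda\le1$. Hence $|\lambda|\le3/7$, which contradicts $14\lambda^2=m-\delta>7$.
\end{proof}

\begin{cor}[Ju, Kim, Kim, Kim, and Oh \cite{j}]
Up to equivalence, exactly $107$ quaternary quadratic forms are primitively universal. For the $45$ other universal quaternary forms that are primitively almost universal, the sets $E(L^*)$ are those in Table \ref{forms}.
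\end{cor}

\begin{proof}
By \cite{b} and \cite{eg}, a primitively universal quaternary form belongs to one of the $152$ classes in Table \ref{forms}. Theorems \ref{thm-main}, \ref{thm10}, and \ref{thm7} give $E(L^*)$ for each of them. For $D=1,2,3,4,6,7,8,9,10$, the numbers of classes with $E(L^*)=\emptyset$ are $2,10,7,12,17,8,45,2,4$, and their sum is $107$.
\end{proof}

The $152$ candidates of \cite{eg} are printed in Tables 1, 3, and 4 of \cite{j}, from which Table \ref{forms} is transcribed. Our bases differ from the bases $\bx_1,\dots,\bx_4$ used there at most by a permutation, except for $Q_{12}^5$ and $Q_{17}^3$, where we use $\bx_1,\bx_2,\bx_3+\bx_4-\bx_2,\bx_3$. The entry $Q_{26}^1$ is to be read as $\langle1,1,2,13\rangle$; the coefficients printed for it in the arXiv version give discriminant $25$.

\begin{table}[p]
\caption{The $152$ lattices and their sets $E(L^*)$}\label{forms}
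\centering\footnotesize
\begin{tabular}{|c|c|c|c|l|l|}
\hline
$D$&$N$&$(a,b)$&$c-\delta$&$c$ with $E(L^*)=\emptyset$&other $c$, with $E(L^*)$\\ \hline\hline
1&$\langle1,1,1\rangle$&$(0,0)$&0&2, 3&6, 7: $\{4\}$\\ \hline
2&$\langle1,1,2\rangle$&$(0,0)$&0&3--7&9, 11--14: $\{8\}$\\
&&$(0,1)$&1/2&2, 3, 4, 6, 8&10, 12, 14: $\{8\}$\\ \hline
3&$\langle1,1,3\rangle$&$(0,0)$&0&4--6&\\
&&$(0,1)$&1/3&3--6&\\ \hline
4&$\langle1,2,2\rangle$&$(0,0)$&0&2, 3, 6, 7&\\
&&$(0,1)$&1/2&2--7&\\
&&$(1,1)$&1&3, 7&\\ \hline
6&$\langle1,2,3\rangle$&$(0,0)$&0&3, 4, 5, 7&9, 10: $\{8\}$\\
&&$(0,1)$&1/3&4--8&10: $\{8\}$\\
&&$(1,0)$&1/2&3, 5, 7&9: $\{8\}$\\
&&$(1,1)$&5/6&2, 3, 4, 6, 8&10: $\{8\}$\\ \hline
7&$\langle1\rangle\perp\left(\begin{smallmatrix}2&1\\1&4\end{smallmatrix}\right)$&$(0,0)$&0&6&\\
&&$(0,1)$&2/7&6, 7&\\
&&$(0,2)$&8/7&6, 7&\\
&&$(1,0)$&4/7&4, 6, 7&\\ \hline
8&$\langle1,2,4\rangle$&$(0,0)$&0&4--7, 9, 11--14&10: $\{24\}$\\
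&&$(0,1)$&1/4&4--14&\\
&&$(0,2)$&1&4--6, 8, 10, 12--14&\\
&&$(1,0)$&1/2&3, 4&\\
&&$(1,1)$&3/4&2--14&\\
&&$(1,2)$&3/2&3, 4&\\ \hline
9&$\langle1\rangle\perp\left(\begin{smallmatrix}2&1\\1&5\end{smallmatrix}\right)$&$(0,0)$&0&&6, 7: $\{4\}$\\
&&$(0,2)$&8/9&&6, 7: $\{4\}$\\
&&$(1,0)$&5/9&3, 4&7: $\{4\}$\\
&&$(1,2)$&1&&7: $\{4\}$\\ \hline
10&$\langle1,2,5\rangle$&$(0,0)$&0&&6, 7, 9: $\{4\}$;\\
&&&&&2: $\{12\}$; \ 8: $\{4,68\}$\\
&&$(0,1)$&1/5&&5--10: $\{4\}$\\
&&$(0,2)$&4/5&&5--10: $\{4\}$\\
&&$(1,0)$&1/2&4&2, 6: $\{4\}$; \ 10: $\{4,12,25\}$\\
&&$(1,1)$&7/10&3&7: $\{4,25\}$\\
&&$(1,2)$&13/10&3, 4&6: $\{4\}$; \ 10: $\{4,25\}$\\ \hline
\end{tabular}
\end{table}

\begin{table}[p]
\caption{The vectors used in Theorem \ref{thm7}}\label{vectors}
\centering\footnotesize
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$(a,b,c)$&$dL$&$\br_1$&$\br_2$&$Q(\bv_0)$&$\bv_1$\\ \hline\hline
$(0,0,6)$&42&$(2,0,1,1)$&$\br_1$&6&$(2,1,0,0)$\\
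$(0,1,6)$&40&$(1,0,0,1)$&$(0,2,0,1)$&280&\\
$(0,1,7)$&47&$(1,0,1,1)$&$\br_1$&329&$(16,5,1,1)$\\
$(0,2,6)$&34&$(1,0,0,1)$&$(0,2,0,1)$&238&$(14,3,0,2)$\\
$(0,2,7)$&41&$(1,1,-2,1)$&$(0,0,-1,1)$&287&$(16,4,-1,1)$\\
$(1,0,4)$&24&$(1,-1,1,1)$&$(0,1,1,1)$&168&\\
$(1,0,6)$&38&$(1,0,0,1)$&$\br_1$&266&$(16,1,0,1)$\\
$(1,0,7)$&45&$(1,1,-1,1)$&$\br_1$&315&\\ \hline
\end{tabular}
\end{table}

\clearpage

\end{document}
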